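\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\P{\mathbb P}
\def\E{\mathbb E}
\def\1{\mathbf 1}
\DeclareMathOperator{\cp}{cap}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Cov}{Cov}

\title{Gumbel fluctuations of coverage times\\ in mobile geometric graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sensors start from a Poisson process in $\R^d$, move independently and detect everything within a fixed distance. For Brownian sensors, Peres, Sinclair, Sousi and Stauffer (2013) found the first-order asymptotics of the time needed to detect all points of a large set. We determine the fluctuations of this time. They are Gumbel in every dimension, uniformly over all large compact sets. The centering is given by the mean number of cells of a Poisson hyperplane mosaic that meet the set. We prove a corresponding limit law for a wide class of motions with stationary increments. Outside a countable set of detection radii, it applies to every transient L\'evy process that is not confined to a line.
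\end{abstract}

\section{Introduction}

Coverage is a basic measure of the quality of a sensor network, and mobility is known to improve it \cite{LBDNT}. A standard model for a mobile network is the dynamic Boolean model of \cite{BMW}, also called the mobile geometric graph. Its sensors start at the points of a stationary Poisson process and move independently. The coverage time $T(A)$ of a set $A$ is the first time by which every point of $A$ has been within distance $r$ of a sensor.

For Brownian sensors, this time was studied in \cite{PSSS}. If $A$ has positive Minkowski dimension, then $T(RA)$ is asymptotic in probability, as $R\to\infty$, to an explicit multiple of $(\log R)^2$ for $d=1$, of $\log R\,\log\log R$ for $d=2$, and of $\log R$ for $d\ge3$. This leaves open the order and the law of the fluctuations. Limit laws are known for related models. Hall \cite{Hall} and Janson \cite{Janson} treated static coverings by small random sets, where the last holes resemble cells of a Poisson hyperplane mosaic. Belius \cite{Belius} proved a Gumbel law for the covering of finite subsets of $\Z^d$ by random interlacements. For Poisson cylinders, a Gumbel law for well separated discrete sets is given in \cite{BM}.

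We solve the fluctuation problem for Brownian sensors in all dimensions. No regularity of the target set is required, and it need not have a Minkowski dimension. The method uses little about Brownian motion and extends to motions that are neither Markovian, continuous nor isotropic.

There are two difficulties. First, the region swept by one sensor is a non-convex set around a fractal path, and its law changes with time, so Janson's theorem does not apply. We show that these regions nevertheless look like halfspaces at the scale of the last holes. This follows from stationarity and a concavity property of parallel volumes, without any local path estimates. Second, one sensor can influence holes that are far apart. We control this dependence by a second moment of the swept volume alone.

Section 2 contains the model and the results. In Section 3 we express the centering in terms of a hyperplane mosaic. Section 4 gives a general coverage theorem for Poisson processes of Lipschitz functions, and Section 5 applies it to parallel sets. Theorems \ref{thm:BM} and \ref{thm:gen} are proved in Sections 6 and 7.

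\section{Preliminaries and Main Results}

We write $|\cdot|$ for Lebesgue measure, $\|\cdot\|$ for the Euclidean norm, $o$ for the origin and $B(x,\rho)$ for a closed ball. Let $\kappa_d=|B(o,1)|$, with $\kappa_0=1$, and let $\sigma$ be the uniform distribution on $S^{d-1}$. For $k\in\Z^d$ put $Q_k=k+[0,1]^d$. For compact $A\subset\R^d$, let $m(A)$ be the number of cubes $Q_k$ that meet $A$. The letter $G$ denotes a standard Gumbel variable, so $\P(G\le x)=\exp(-e^{-x})$.

Let $X=(X(t))_{t\ge0}$ be a c\`adl\`ag process in $\R^d$ with $X(o)=o$ at time zero and with stationary increments. Let $\Gamma_t$ be the closure of $\{X(s):s\le t\}$, and set
\[
S_t(\rho)=\Gamma_t+B(o,\rho),\qquad V_t(\rho)=\E|S_t(\rho)|.
\]
We always assume that
\begin{equation}\label{eq:mom}
\E|S_1(1)|^2<\infty .
\end{equation}
Splitting time into unit intervals and covering $B(o,\rho)$ by unit balls gives
\begin{equation}\label{eq:mom2}
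\E|S_t(\rho)|^2\le C(\rho)\,t^2,\qquad t\ge1.
\end{equation}
Since $t\mapsto V_t(\rho)$ is subadditive, the limit $\cp(\rho)=\lim_{t\to\infty}V_t(\rho)/t$ exists.

Fix $\lambda,r>0$. Let $\{x_i\}$ be a Poisson process of intensity $\lambda$ in $\R^d$, marked with independent copies of $X$, and let $\Gamma_t^i$ be the corresponding ranges. The region covered by time $t$ and the coverage time of a compact set $A$ are
\[
Z_t=\bigcup_i\big(x_i+\Gamma^i_t+B(o,r)\big),\qquad T(A)=\inf\{t\ge0:A\subset Z_t\}.
\]
A fixed point lies outside $Z_t$ with probability $e^{-v(t)}$, where $v(t)=\lambda V_t(r)$.

By stationarity of the increments, the mean volume newly swept during $[t,t+s]$ is nonincreasing in $t$. Hence $v$ is concave. In all cases below $v$ is unbounded, and therefore continuous and strictly increasing on $(0,\infty)$. We write $v'$ for its right derivative.

Next we define the set function that gives the centering. Let $\varphi$ be a probability measure on $S^{d-1}$. Let $\Theta_\varphi$ be the image of $\mathrm ds\,\varphi(\mathrm du)$ under the map that sends $(s,u)\in\R\times S^{d-1}$ to the affine function
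\[
\ell(x)=s-\langle x,u\rangle .
\]
Let $\Pi_L$ be a Poisson process whose intensity is $\Theta_\varphi$ restricted to $\{s>-L\}$. Put $\Xi_L=\{x:\ell(x)>0\text{ for all }\ell\in\Pi_L\}$. For compact $A\subset B(o,L)$ define
\begin{equation}\label{eq:N}
N_\varphi(A)=e^{L}\,\P(\Xi_L\cap A\ne\emptyset).
\end{equation}
This does not depend on $L$, because a function with $s\le-L$ is nonpositive on $A$. Lemma \ref{lem:cells} shows that $N_\sigma(A)$ is the mean number of cells meeting $A$ in a stationary, isotropic Poisson hyperplane mosaic.

\begin{theorem}\label{thm:BM}
Let $X$ be a standard Brownian motion in $\R^d$, $d\ge1$, and put
\[
a(A)=\begin{cases}
2\lambda,& d=1,\\[2pt]
\dfrac{2\log m(A)}{r\log\log m(A)},& d=2,\\[8pt]
(d-2)r^{-1}\log m(A),& d\ge3.
\end{cases}
\]
Along every sequence of compact sets $A$ with $m(A)\to\infty$,
\begin{equation}\label{eq:main}
v(T(A))-\log N_\sigma\big(a(A)A\big)\ \xrightarrow{\ d\ }\ G .
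\end{equation}
If $t_A$ is defined by $v(t_A)=\log N_\sigma(a(A)A)$, then also
\begin{equation}\label{eq:lin}
v'(t_A)\,\big(T(A)-t_A\big)\ \xrightarrow{\ d\ }\ G .
\end{equation}
\end{theorem}

The scale $1/v'(t_A)$ has order $\log m(A)$ for $d=1$, order $\log\log m(A)$ for $d=2$, and order one for $d\ge3$.

For dilates of a set of positive volume the centering is explicit. Put
\[
\gamma_d=\frac{\kappa_{d-1}^d}{(2d)^d\kappa_d^{d-1}},\qquad
a_R=\begin{cases}
2\lambda,& d=1,\\
4\log R/(r\log\log R),& d=2,\\
d(d-2)r^{-1}\log R,& d\ge3.
\end{cases}
\]

\begin{corollary}\label{cor:W}
Let $X$ be a standard Brownian motion and let $W$ be compact with $|W|>0$. As $R\to\infty$,
\[
v(T(RW))-d\log (a_RR)-\log(\gamma_d|W|)\ \xrightarrow{\ d\ }\ G .
\]
\end{corollary}

For example, let $d=3$ and write $T=T(RW)$. The known formula for $V_t(r)$ \cite{Spitzer} gives
\[
\lambda\Big(2\pi rT+4r^2\sqrt{2\pi T}+\tfrac43\pi r^3\Big)-3\log R-3\log\log R-\log\frac{9\pi|W|}{128\,r^3}\ \xrightarrow{\ d\ }\ G .
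\]

Our second theorem concerns general motions. Put
\[
D_t(y)=\E\big|(S_t(r)+y)\setminus S_t(r)\big| .
\]
We require that the swept region grows linearly and is not almost invariant under any long translation. That is, there are $\delta,y_0>0$ such that
\begin{equation}\label{eq:ND}
D_t(y)\ge\delta t\qquad\text{for all }t\ge1\text{ and }\|y\|\ge y_0 .
\end{equation}

\begin{theorem}\label{thm:gen}
\textup{(a)} Assume \eqref{eq:mom} and \eqref{eq:ND}, and let $\cp$ be differentiable at $r$. Then $\cp(r)$ and $\cp'(r)$ are positive. Put
\[
a(A)=\frac{\cp'(r)}{\cp(r)}\log m(A).
\]
There is a probability measure $\varphi$ on $S^{d-1}$, depending only on $r$ and the law of $X$, with the following property. If $v(t_A)=\log N_\varphi(a(A)A)$, then
\[
\lambda\cp(r)\,\big(T(A)-t_A\big)\ \xrightarrow{\ d\ }\ G
\]
along every sequence of compact sets with $m(A)\to\infty$. If $X$ is isotropic, then $\varphi=\sigma$.

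\textup{(b)} The function $\cp$ is differentiable outside a countable set. If $X$ is self-similar, it is differentiable everywhere.

\textup{(c)} Every transient L\'evy process that is not confined to a line satisfies \eqref{eq:mom} and \eqref{eq:ND} for all $r>0$.
\end{theorem}

\emph{Outlook.} We do not treat the exceptional radii in Theorem \ref{thm:gen}, nor recurrent L\'evy motions other than Brownian motion. Proposition \ref{prop:crit} is a criterion that does not presuppose transience and may be useful for the latter. Our proofs give no rate of convergence.

\section{Counting cells in a hyperplane mosaic}

Consider the stationary, isotropic Poisson hyperplane process in which the mean number of hyperplanes meeting $B(o,1)$ is one. Its cells are the connected components of the complement of the hyperplanes. Both the cells and the vertices have intensity $\gamma_d$ \cite[Section 10.3]{SW}.

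\begin{lemma}\label{lem:cells}
For compact $A$, the mean number of cells that meet $A$ is $N_\sigma(A)$. For compact $W$ we have $\theta^{-d}N_\sigma(\theta W)\to\gamma_d|W|$ as $\theta\to\infty$.
\end{lemma}

\begin{proof}
Let $A$ lie in the interior of $B=B(o,L)$. For $x\in B$,
\[
\P(x\in\Xi_L)=\exp\Big(-\int (L+\langle x,u\rangle)\,\sigma(\mathrm du)\Big)=e^{-L}.
\]
Given $x\in\Xi_L$, the pairs $(\ell(x),u)$ form a Poisson process on $(0,\infty)\times S^{d-1}$ with intensity $\mathrm ds\,\sigma(\mathrm du)$. So $\Xi_L$ then has the law of the cell $C_x$ containing $x$. Since $\Xi_L$ is open,
\[
N_\sigma(A)=e^L\,\E\int_B\frac{\1\{x\in\Xi_L,\ \Xi_L\cap A\neq\emptyset\}}{|\Xi_L\cap B|}\,\mathrm dx
=\E\int_B\frac{\1\{C_x\cap A\ne\emptyset\}}{|C_x\cap B|}\,\mathrm dx .
\]
The last integral counts the cells that meet $A$.

This count is at least $\sum_C|C\cap A|/|C|$, whose mean is $\gamma_d|A|$. This proves the lower bound in the second claim.

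For the upper bound, consider an open cube of side $L\ge1$. The hyperplanes are in general position. Hence the number of cells meeting the cube equals the number of sets of at most $d$ hyperplanes, including the empty set, whose intersection meets the cube. Sets of size $j<d$ contribute $O(L^j)$ in mean, so $N_\sigma([0,L]^d)=\gamma_dL^d+O(L^{d-1})$. The set $\theta W$ meets at most $(|W|+o(1))(\theta/L)^d$ cubes of a grid with side $L$. Use subadditivity, let $\theta\to\infty$, and then let $L\to\infty$.
\end{proof}

\section{A coverage theorem for Lipschitz functions}

Let $\mathcal L$ be the space of $1$-Lipschitz functions $g:\R^d\to\R$, with locally uniform convergence. For each $n$, let $\Lambda_n$ be a translation invariant measure on $\mathcal L$ with $\Lambda_n\{g(o)\le s\}<\infty$ for all $s$. Let $\eta_n$ be a Poisson process with intensity $\Lambda_n$. We say that $g$ covers the set $\{g\le0\}$. Put $v_n=\Lambda_n\{g(o)\le0\}$ and
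\[
E_n(A)=\{\text{some }x\in A\text{ satisfies }g(x)>0\text{ for all }g\in\eta_n\}.
\]
In this section we assume that there are a probability measure $\varphi$ on $S^{d-1}$, a constant $c>0$ and numbers $b_n\to\infty$ with the following properties.
\begin{itemize}
\item[(C1)] For every $L>0$, the restriction of $\Lambda_n$ to $\{-L<g(o)\le L\}$ converges weakly to the same restriction of $\Theta_\varphi$.
\item[(C2)] For large $n$ and all $z\in\R^d$, we have $\Lambda_n\{g(z)\le0<g(o)\}\ge c\min(\|z\|,b_n)$.
\item[(C3)] For every $L>0$, we have $\int_{\R^d}\Lambda_n\{g(o)\le L,\ g(z)\le L\}\,\mathrm dz\le e^{o(b_n)}$.
\end{itemize}
By (C2), $v_n\ge cb_n\to\infty$. Below, $C$ denotes constants that depend only on $d$ and $c$.

\begin{theorem}\label{thm:abs}
Under \textup{(C1)--(C3)},
\[
\sup_{A\text{ compact}}\Big|\P\big(E_n(A)^c\big)-\exp\big(-e^{-v_n}N_\varphi(A)\big)\Big|\longrightarrow0 .
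\]
\end{theorem}

We start with sets of bounded diameter.

\begin{lemma}\label{lem:local}
For every $L>0$, we have $e^{v_n}\P(E_n(A))\to N_\varphi(A)$ uniformly over compact $A\subset B(o,L)$.
\end{lemma}

\begin{proof}
Put $K=L+1$. A function with $g(o)\le-K$ covers $A$, and a function with $g(o)>K$ exceeds $1$ on $A$. Let $\eta_n'$ be the restriction of $\eta_n$ to $\{-K<g(o)\le K\}$, and put
\[
H_n(A)=\max_{x\in A}\min_{g\in\eta_n'}g(x),
\]
where $\min\emptyset=\infty$. By (C1), $\Lambda_n\{g(o)\le-K\}=v_n-K+o(1)$. Therefore
\[
e^{v_n}\P(E_n(A))=e^{K+o(1)}\,\P(H_n(A)>0).
\]

Define $H(A)$ in the same way from the restriction $\Pi'$ of $\Pi_K$ to $\{s\le K\}$. Subtracting a constant $\varepsilon$ from all functions turns $\Pi_K$ into $\Pi_{K+\varepsilon}$. So \eqref{eq:N} gives
\begin{equation}\label{eq:shift}
e^K\P(H(A)>\varepsilon)=e^{-\varepsilon}N_\varphi(A),\qquad |\varepsilon|<1 .
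\end{equation}

Fix $\varepsilon\in(0,1)$. By (C1) and Skorokhod's theorem, we can couple $\eta_n'$ and $\Pi'$ so that, with probability $1-o(1)$, their points are matched in pairs that differ by at most $\varepsilon$ on $B(o,L)$. Uniformly in $A$, this yields
\[
\P(H(A)>\varepsilon)-o(1)\le\P(H_n(A)>0)\le\P(H(A)>-\varepsilon)+o(1).
\]
Now use \eqref{eq:shift} and $N_\varphi(A)\le e^L$, and let $\varepsilon\to0$.
\end{proof}

It follows that $N_\varphi$ is monotone, subadditive and translation invariant, and that it equals $1$ on singletons.

\begin{lemma}\label{lem:pair}
For large $n$ and all $k,l\in\Z^d$,
\begin{equation}\label{eq:pair}
\P\big(E_n(Q_k)\cap E_n(Q_l)\big)\le Ce^{-v_n}e^{-c\min(\|k-l\|,b_n)}.
\end{equation}
Moreover, for all compact $A$,
\begin{equation}\label{eq:Nm}
C^{-1}m(A)\le N_\varphi(A)\le Cm(A).
\end{equation}
\end{lemma}

\begin{proof}
On $E_n(Q_k)$, no $g\in\eta_n$ has $g(k)\le-\sqrt d$. The set of $g$ with $\min(g(k),g(l))\le-\sqrt d$ has measure at least
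\[
\Lambda_n\{\min(g(k),g(l))\le0\}-2\Lambda_n\{-\sqrt d<g(o)\le0\}.
\]
By (C1) and (C2), this is at least $v_n+c\min(\|k-l\|,b_n)-2\sqrt d-1$ for large $n$. This proves \eqref{eq:pair}. The case $k=l$ gives the upper bound in \eqref{eq:Nm}.

For the lower bound, fix an integer $h\ge2$. Some residue class modulo $h\Z^d$ contains $p\ge m(A)/h^d$ indices $k$ with $Q_k\cap A\ne\emptyset$. Choose a point of $A$ in each of these cubes. Apply Bonferroni's inequality to these points, multiply by $e^{v_n}$ and let $n\to\infty$. This gives
\[
N_\varphi(A)\ge p\Big(1-C\sum_{z\in h\Z^d\setminus\{o\}}e^{-c\|z\|}\Big).
\]
The right-hand side is at least $p/2$ if $h$ is large enough.
\end{proof}

We also need two correlation inequalities. Part (a) below is of the type proved by Newman \cite{Newman}. Part (b) deletes the Poisson points that matter for both events, as Otto does for large cells of a hyperplane mosaic \cite[Section 7]{Otto}.

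\begin{lemma}\label{lem:corr}
Let $E_1,\dots,E_p$ be decreasing events of a Poisson process with intensity $\Lambda$.

\textup{(a)} We have
\[
0\le\P\Big(\bigcap_iE_i^c\Big)-\prod_i\P(E_i^c)\le\sum_{i<j}\Cov(\1_{E_i},\1_{E_j}).
\]

\textup{(b)} If $E_i$ depends only on the points in $\mathcal G_i$ for $i=1,2$, then
\[
\P(E_1\cap E_2)\le e^{2\Lambda(\mathcal G_1\cap\mathcal G_2)}\,\P(E_1)\P(E_2).
\]
\end{lemma}

\begin{proof}
(a) Put $Y_i=\1_{E_i}$ and $F_j=\prod_{i<j}(1-Y_i)$. As functions of the process, $F_j$ is increasing and $F_j+\sum_{i<j}Y_i$ is decreasing. By the Harris--FKG inequality \cite[Theorem 20.4]{LP}, two bounded decreasing functions have nonnegative covariance. Hence
\[
0\le-\Cov(F_j,Y_j)\le\sum_{i<j}\Cov(Y_i,Y_j).
\]
Since $\E F_{j+1}=\P(E_j^c)\,\E F_j-\Cov(F_j,Y_j)$, the claim follows by induction.

(b) Let $E_i'$ be the event that $E_i$ holds after all points in $\mathcal G_1\cap\mathcal G_2$ are deleted. Then $E_i\subset E_i'$, and $E_1'$ and $E_2'$ are independent. If $E_i'$ holds and there is no point to delete, then $E_i$ holds. So $\P(E_i)\ge e^{-\Lambda(\mathcal G_1\cap\mathcal G_2)}\P(E_i')$.
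\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:abs}]
Take any sequence of compact sets $A=A^{(n)}$ and put $\tau_n=e^{-v_n}N_\varphi(A)$. Passing to a subsequence, we may assume that $\tau_n$ is bounded or tends to infinity.

Suppose first that $\tau_n\le\tau$. Then $e^{-v_n}m(A)\le C\tau$ by \eqref{eq:Nm}. Fix an integer $h\ge2$.

\emph{Decomposition into blocks.} For $0\le j<h$, let $J_j$ be the set of $k\in\Z^d$ that have a coordinate congruent modulo $h^2$ to one of $jh,\dots,jh+h-1$. Each $k$ lies in at most $d$ of these sets. So we can choose $j$ such that at most $dm(A)/h$ cubes $Q_k$ with $k\in J_j$ meet $A$. Let $A_0$ be the part of $A$ in these cubes. Then
\begin{equation}\label{eq:A0}
N_\varphi(A_0)\le Cm(A)/h,\qquad \P(E_n(A_0))\le C\tau/h .
\end{equation}

The set $\Z^d\setminus J_j$ consists of boxes at mutual distance greater than $h$. For each box, intersect $A$ with the union of its cubes. Call the nonempty intersections $A_1,\dots,A_p$, and put $E_i=E_n(A_i)$. There are distinct points $z_i\in\Z^d$ with $A_i\subset B(z_i,L)$, where $L=\sqrt d\,h^2$.

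\emph{The mean.} Subadditivity gives $N_\varphi(A)\le\sum_{i\ge0}N_\varphi(A_i)$. For a bound in the other direction, keep the sets fixed and pass to the limit in Bonferroni's inequality, using Lemma \ref{lem:local} and \eqref{eq:pair}. This yields
\[
N_\varphi(A)\ge\sum_{i\ge1}N_\varphi(A_i)-Cm(A)\sum_{z\in\Z^d,\,\|z\|>h}e^{-c\|z\|}.
\]
The last sum is at most $C/h$. Since $N_\varphi(A_i)\ge1$, Lemma \ref{lem:local} also gives $\P(E_i)=(1+o(1))e^{-v_n}N_\varphi(A_i)$ uniformly in $i\ge1$. Consequently,
\begin{equation}\label{eq:mean}
\Big|\sum_{i\ge1}\P(E_i)-\tau_n\Big|\le C\tau/h+o(1),\qquad\max_{i\ge1}\P(E_i)\to0 .
\end{equation}

\emph{The covariances.} The event $E_i$ is decreasing and depends only on the functions in $\mathcal G_i=\{g(z_i)\le L\}$. Call $i\ne j$ \emph{linked} if $\Lambda_n(\mathcal G_i\cap\mathcal G_j)>1/b_n$. By Lemma \ref{lem:corr}(b), the unlinked pairs contribute at most
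\[
(e^{2/b_n}-1)\Big(\sum_i\P(E_i)\Big)^2=o(1)
\]
to $\sum_{i<j}\Cov(\1_{E_i},\1_{E_j})$.

If $i$ and $j$ are linked, then
\[
\Lambda_n\{g(o)\le L+\sqrt d,\ g(z)\le L+\sqrt d\}>1/b_n\qquad\text{for all }z\in Q_{z_j-z_i}.
\]
By (C3), each $i$ is therefore linked to at most $e^{o(b_n)}$ indices. Summing \eqref{eq:pair} over the unit cubes of linked blocks gives
\[
\sum_{i,j\text{ linked}}\P(E_i\cap E_j)\le Ce^{-v_n}m(A)\Big(\frac Ch+h^{2d}e^{o(b_n)}e^{-cb_n}\Big)\le C\tau/h+o(1).
\]

Lemma \ref{lem:corr}(a), \eqref{eq:A0} and \eqref{eq:mean} now show that
\[
\big|\P(E_n(A)^c)-e^{-\tau_n}\big|\le C\tau/h+o(1).
\]
Letting $h\to\infty$ settles the bounded case.

Finally, suppose that $\tau_n\to\infty$, and fix $\tau>0$. Adding one set $A\cap Q_k$ increases $N_\varphi$ by at most $C$. So $A$ has a compact subset $A'$ with $e^{-v_n}N_\varphi(A')\to\tau$. Then $\P(E_n(A)^c)\le\P(E_n(A')^c)\to e^{-\tau}$. As $\tau$ is arbitrary, $\P(E_n(A)^c)\to0$.
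\end{proof}

\section{Local flatness of parallel sets}

Let $K\subset\R^d$ be nonempty and compact. Almost every $x\notin K$ has a unique nearest point $p(x)$ in $K$, since the distance function is differentiable almost everywhere. For such $x$ put
\[
u(x,K)=\frac{p(x)-x}{\|p(x)-x\|}.
\]
For a Borel set $B\subset S^{d-1}$ define
\[
F_t(\rho,B)=\E\big|\{x:0<\dist(x,\Gamma_t)\le\rho,\ u(x,\Gamma_t)\in B\}\big| .
\]
Thus $V_t(\rho)=\E|\Gamma_t|+F_t(\rho,S^{d-1})$. The next lemma is the concavity property found by Kneser \cite{Kneser} and Stach\'o \cite{Stacho}. Their argument also works with a restriction on the direction.

\begin{lemma}\label{lem:kneser}
$F_t(\rho,B)$ is a concave function of $\rho^d$.
\end{lemma}

\begin{proof}
Fix $K$. For Borel $I\subset(0,\infty)$ put
\[
\nu(I)=|\{x:\dist(x,K)\in I,\ u(x,K)\in B\}|.
\]
Let $\theta>1$. The map $\Phi(x)=p(x)+(x-p(x))/\theta$ preserves the nearest point and the direction, and it divides the distance to $K$ by $\theta$.

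The definition of nearest points implies $\langle p(x)-p(y),x-y\rangle\ge0$. Hence $\|\Phi(x)-\Phi(y)\|\ge\|x-y\|/\theta$, so the inverse of $\Phi$ is $\theta$-Lipschitz. Therefore $\nu(\theta I)\le\theta^d\nu(I)$.

In the variable $\log\rho$, the measure $\rho^{-d}\nu(\mathrm d\rho)$ thus decreases under shifts to the right, so it has a nonincreasing density. This means that $\nu(\mathrm d\rho)=f(\rho)\rho^{d-1}\mathrm d\rho$ with $f$ nonincreasing. Now take $K=\Gamma_t$ and average.
\end{proof}

\begin{proposition}\label{prop:crit}
Let $t_n\to\infty$ and $\alpha_n/\log t_n\to\infty$. Assume the following.
\begin{itemize}
\item[\textup{(i)}] For all Borel $B\subset S^{d-1}$ and all $\rho>0$, the finite limit
\[
w_B(\rho)=\lim_{n\to\infty}\frac\lambda{\alpha_n}\big(F_{t_n}(\rho,B)-F_{t_n}(r,B)\big)
\]
exists, and $w_{S^{d-1}}'(r)=1$.
\item[\textup{(ii)}] There are $\delta,y_0>0$ such that $\lambda D_{t_n}(y)\ge\delta\alpha_n$ for large $n$ and all $\|y\|\ge y_0$.
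\end{itemize}
Then $\varphi(B)=w_B'(r)$ defines a probability measure, $N_\varphi$ satisfies \eqref{eq:Nm}, and
\begin{equation}\label{eq:unif}
\sup_{A\text{ compact}}\Big|\P(A\subset Z_{t_n})-\exp\big(-e^{-v(t_n)}N_\varphi(\alpha_nA)\big)\Big|\longrightarrow0 .
\end{equation}
\end{proposition}

\begin{proof}
To the path $K=x_i+\Gamma_{t_n}^i$ of a sensor we assign the function
\[
g(x)=\alpha_n\big(\dist(x/\alpha_n,K)-r\big).
\]
These functions form a stationary Poisson process in $\mathcal L$. Let $\Lambda_n$ be its intensity. Then $v_n=v(t_n)$, and $A\subset Z_{t_n}$ holds exactly when $E_n(\alpha_nA)$ fails. It remains to check (C1)--(C3), which we do with $b_n=\alpha_n$.

\emph{Distance and direction.} Put $s=g(o)$ and $u=u(o,K)$. The functions $w_B$ and $w_{B^c}$ are concave in $\rho^d$, and their sum is differentiable at $r$. So each of them is differentiable at $r$.

If concave functions converge pointwise, their difference quotients over intervals shrinking to a differentiability point of the limit converge to its derivative. Hence, for $s_1<s_2$,
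\begin{align}
\Lambda_n\{s_1<s\le s_2,\ u\in B\}
&=\lambda F_{t_n}\Big(r+\frac{s_2}{\alpha_n},B\Big)-\lambda F_{t_n}\Big(r+\frac{s_1}{\alpha_n},B\Big)\nonumber\\
&\longrightarrow(s_2-s_1)\varphi(B).\label{eq:su}
\end{align}
As a setwise limit of finite measures, $\varphi$ is a measure by Nikodym's theorem. Its total mass is one. By \eqref{eq:su}, on bounded ranges of $s$ the distribution of $(s,u)$ under $\Lambda_n$ converges weakly to $\mathrm ds\,\varphi(\mathrm du)$.

\emph{Condition} (C1). Put $\ell(x)=s-\langle x,u\rangle$. We show that $g$ is close to $\ell$. Fix $x\in\R^d$, $q\in\R$ and $M>|q|+\|x\|+1$, and let $\mathcal G=\{-M<s\le M\}$.

For large $n$, on $\mathcal G$ the point $y\in K$ nearest to $o$ satisfies $\|y\|\ge r/2$. For every $z$ we have
\[
\dist(z,K)\le\|y-z\|\le\|y\|-\langle z,u\rangle+\frac{\|z\|^2}{2\|y\|}.
\]
Taking $z=x/\alpha_n$ gives
\begin{equation}\label{eq:one}
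g(x)\le\ell(x)+\varepsilon_n\quad\text{on }\mathcal G,\qquad\text{where }\varepsilon_n=\frac{\|x\|^2}{r\alpha_n}\to0 .
\end{equation}

By stationarity, the sets $\{g(x)\le q\}$ and $\{s\le q\}$ have the same measure. Both contain $\{s\le-M\}$, and both are contained in $\{s\le M\}$. Therefore
\begin{equation}\label{eq:m1}
\Lambda_n(\mathcal G\cap\{g(x)\le q\})=\Lambda_n\{-M<s\le q\}\longrightarrow q+M .
\end{equation}
With $\bar u=\int u\,\varphi(\mathrm du)$, the weak convergence of $(s,u)$ gives
\begin{equation}\label{eq:m2}
\Lambda_n(\mathcal G\cap\{\ell(x)\le q-\varepsilon_n\})\longrightarrow q+M+\langle x,\bar u\rangle .
\end{equation}
By \eqref{eq:one}, the set in \eqref{eq:m2} is contained in the set in \eqref{eq:m1}. So $\langle x,\bar u\rangle\le0$ for every $x$, which forces $\bar u=o$. The two limits are then equal, and hence
\[
\Lambda_n\big(\mathcal G\cap\{g(x)\le q<\ell(x)\}\big)\longrightarrow0 .
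\]

On $\{|s|\le L\}$, both $g(x)$ and $\ell(x)$ lie in a bounded interval. Let $q$ run through a fine finite grid of this interval, and use \eqref{eq:one}. This shows that $g(x)-\ell(x)\to0$ in $\Lambda_n$-measure on $\{|s|\le L\}$. Since $g$ and $\ell$ are $1$-Lipschitz, the same holds for the supremum of $|g-\ell|$ over any ball. Together with \eqref{eq:su}, this proves (C1).

\emph{Condition} (C2). The function $D_t$ is even, and $D_t(y+y')\le D_t(y)+D_t(y')$. For $0<\|y\|<y_0$, apply this with $\lceil y_0/\|y\|\rceil$ equal summands. By (ii),
\[
\lambda D_{t_n}(y)\ge\delta\alpha_n\min\Big(\frac{\|y\|}{2y_0},1\Big)\qquad\text{for all }y.
\]
Since $\Lambda_n\{g(z)\le0<g(o)\}=\lambda D_{t_n}(z/\alpha_n)$, condition (C2) follows.

\emph{Condition} (C3). The integral in (C3) equals $\lambda\alpha_n^d\,\E|S_{t_n}(r+L/\alpha_n)|^2$. By \eqref{eq:mom2}, this is $O(\alpha_n^dt_n^2)=e^{o(\alpha_n)}$.
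\end{proof}

\section{Proof of Theorem \ref{thm:BM}}

We use the asymptotics of the mean volume of the Wiener sausage from \cite{Spitzer}. For $d\ge3$,
\[
V_t(\rho)/t\longrightarrow\cp(\rho)=\tfrac12d(d-2)\kappa_d\,\rho^{d-2}.
\]
For $d=2$, there is an absolute constant $c_0$ such that
\[
V_t(\rho)=\frac{2\pi t}{\log t}+\big(4\pi\log\rho+c_0+o(1)\big)\frac t{(\log t)^2}.
\]
For $d=1$, we have $V_t(\rho)=2\rho+2\sqrt{2t/\pi}$. Define
\[
\alpha(t)=\begin{cases}
2\lambda,&d=1,\\
2v(t)/(r\log t),&d=2,\\
(d-2)v(t)/r,&d\ge3.
\end{cases}
\]

\begin{lemma}\label{lem:BM}
Let $t_n\to\infty$. Let $\alpha_n\sim\alpha(t_n)$, with $\alpha_n=2\lambda$ if $d=1$. Then \eqref{eq:Nm} and \eqref{eq:unif} hold with $\varphi=\sigma$.
\end{lemma}

\begin{proof}
\emph{The case $d\ge2$.} We apply Proposition \ref{prop:crit}. Clearly $\alpha_n/\log t_n\to\infty$. By isotropy, $F_t(\rho,B)=\sigma(B)F_t(\rho,S^{d-1})$. So (i) holds with $w_B=\sigma(B)w$, where
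\[
w(\rho)=r\log\frac\rho r\quad(d=2),\qquad w(\rho)=\frac r{d-2}\Big(\Big(\frac\rho r\Big)^{d-2}-1\Big)\quad(d\ge3).
\]

For (ii), cover $B(o,2r)$ by balls $B(y_j,r)$, $j=1,\dots,p$, with $\|y_j\|\le2r$. Then
\[
V_t(2r)-V_t(r)\le\sum_{j=1}^pD_t(y_j).
\]
Let $\|y\|\ge r$. Since $d\ge2$, each $y_j$ is a sum of two vectors of length $\|y\|$. Isotropy and subadditivity give $D_t(y_j)\le2D_t(y)$. Hence, uniformly in such $y$,
\[
\lambda D_{t_n}(y)\ge\frac{w(2r)+o(1)}{2p}\,\alpha_n .
\]

\emph{The case $d=1$.} We apply Theorem \ref{thm:abs} directly. The region swept by a sensor is an interval. Given its length $Y$, its midpoint $y$ has intensity $\lambda\,\mathrm dy$. Assign to this interval the function
\[
g(x)=|2\lambda y-x|-\lambda Y,
\]
which covers the interval dilated by $2\lambda$.

For every value of $Y$, the set $\{-L<g(o)\le L\}$ has measure at most $2L$. If $\lambda Y>L+M$, then on this set $g(x)=g(o)-x\operatorname{sign}(y)$ for $|x|\le M$. In that case $(g(o),\operatorname{sign}y)$ has intensity $\mathrm ds\,\sigma(\mathrm du)$. Since $Y\to\infty$ in probability, (C1) holds.

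Take $b_n=\sqrt{t_n}$. By Brownian scaling,
\[
\Lambda_n\{g(z)\le0<g(o)\}=\lambda\,\E\min\Big(\frac{|z|}{2\lambda},Y\Big)\ge c\min(|z|,b_n),
\]
which is (C2). The integral in (C3) is $O(\E Y^2)=O(t_n)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:BM}]
Let $m(A_n)\to\infty$ and put $\alpha_n=a(A_n)$. The ratio $m(\alpha_nA_n)/m(A_n)$ is bounded below by a positive constant and is $O(\alpha_n^d)$. So \eqref{eq:Nm} gives
\[
\log N_\sigma(\alpha_nA_n)\sim\log m(A_n).
\]

Fix $x\in\R$ and define $t_n$ by $v(t_n)=\log N_\sigma(\alpha_nA_n)+x$. Then $t_n\to\infty$ and $v(t_n)\sim\log m(A_n)$. For $d=2$ we also have $\log t_n\sim\log v(t_n)\sim\log\log m(A_n)$. In every dimension, therefore, $\alpha_n\sim\alpha(t_n)$. Lemma \ref{lem:BM} yields
\[
\P(A_n\subset Z_{t_n})\longrightarrow\exp(-e^{-x}).
\]
We have $\{T(A)<t\}\subset\{A\subset Z_t\}\subset\{T(A)\le t\}$, and the limit is continuous in $x$. This proves \eqref{eq:main}.

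The concave function $v$ is regularly varying with index $\beta=1/2$ for $d=1$ and $\beta=1$ for $d\ge2$. By the monotone density theorem, $v'(t)\sim\beta v(t)/t$. It follows that $1/v'(t)=o(t)$ and
\[
v\big(t+x/v'(t)\big)-v(t)\longrightarrow x .
\]
Hence \eqref{eq:main} implies \eqref{eq:lin}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:W}]
Since $\log m(RW)=d\log R+O(1)$, we have $a(RW)\sim a_R$. By Lemma \ref{lem:cells},
\[
N_\sigma\big(a(RW)RW\big)\sim\gamma_d|W|(a_RR)^d .
\]
Now apply \eqref{eq:main}.
\end{proof}

\section{Proof of Theorem \ref{thm:gen}}

\emph{Part} (a). Since $D_t\le V_t(r)$, condition \eqref{eq:ND} gives $\cp(r)\ge\delta$. For $\|y\|=h<y_0$ and $t\ge1$, subadditivity of $D_t$ gives
\[
V_t(r+h)-V_t(r)\ge D_t(y)\ge\frac{\delta th}{2y_0}.
\]
Hence $\cp'(r)>0$.

Fix $0<\rho<\rho'$ and a Borel set $B\subset S^{d-1}$. We claim that
\[
t\longmapsto F_t(\rho',B)-F_t(\rho,B)
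\]
is subadditive. Indeed, $\Gamma_{t+s}$ is the union of $\Gamma_t$ and a translate of a set distributed as $\Gamma_s$. If $x$ has a unique nearest point in the union, then this point is also its unique nearest point in one of the two parts. The distance and the direction are the same for that part.

The function is also locally bounded. By Fekete's lemma, the limit
\[
f_B(\rho)=\lim_{t\to\infty}\frac{F_t(\rho,B)-F_t(r,B)}t
\]
therefore exists for every $\rho>0$. Moreover, $f_{S^{d-1}}=\cp-\cp(r)$.

Now let $t_n\to\infty$ and $\alpha_n\sim\lambda\cp'(r)t_n$. Assumption (i) of Proposition \ref{prop:crit} holds with $w_B=f_B/\cp'(r)$, and assumption (ii) follows from \eqref{eq:ND}. The resulting measure $\varphi$ does not depend on $\lambda$ or on the sequences. If $X$ is isotropic, then $\varphi$ is rotation invariant and so equals $\sigma$.

Let $m(A_n)\to\infty$, put $\alpha_n=a(A_n)$ and define $t_n$ by
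\[
v(t_n)=\log N_\varphi(\alpha_nA_n)+x .
\]
As in Section 6, \eqref{eq:Nm} gives $v(t_n)\sim\log m(A_n)$. Since $v(t)\sim\lambda\cp(r)t$, we get $\alpha_n\sim\lambda\cp'(r)t_n$. So \eqref{eq:unif} shows that $v(T(A_n))-v(t_{A_n})$ converges in distribution to $G$. By concavity, $v(t+s)-v(t)\to\lambda\cp(r)s$ for every $s\in\R$. This gives the stated limit.

\emph{Part} (b). By Lemma \ref{lem:kneser}, $\cp(\rho)$ is concave in $\rho^d$, so it is differentiable outside a countable set. If $X$ is self-similar with index $H>0$, then $V_t(\rho)=\rho^dV_{t\rho^{-1/H}}(1)$. Hence $\cp(\rho)=\cp(1)\rho^{d-1/H}$.

\emph{Part} (c). Consider the successive times at which $X$ leaves the unit ball around its position at the previous such time. Their increments are i.i.d.\ and positive. So the number $J$ of these times in $[0,1]$ has finite moments of all orders. Since $|S_1(1)|\le2^d\kappa_d(J+1)$, condition \eqref{eq:mom} holds.

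Let $U(B)=\E\int_0^\infty\1\{X(s)\in B\}\,\mathrm ds$. By transience, $U$ is finite on bounded sets. Integrate over $x$ the mean time spent in the open ball of radius $r$ around $x$ before time $t$. The strong Markov property at the entrance time into this ball gives
\begin{equation}\label{eq:cap}
t\kappa_dr^d\le V_t(r)\,U(B(o,2r)).
\end{equation}

We use the following form of the renewal theorem \cite{PS}. If a transient L\'evy process in $\R^d$ is not confined to a line, then $U(y+K)\to0$ as $\|y\|\to\infty$, for every compact $K$.

Let $q(y)$ be the probability that $X$ ever visits $B(y,4r)$. By the strong Markov property,
\[
q(y)\,U(B(o,1))\le U(B(y,4r+1)).
\]
Right-continuity gives $U(B(o,1))>0$. Hence $q(y)\to0$ as $\|y\|\to\infty$.

If $x\in S_t(r)\cap(S_t(r)+y)$, then by time $t$ the process has entered the open balls of radius $2r$ around both $x$ and $x-y$. Apply the strong Markov property at the earlier entrance time and integrate over $x$. This gives
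\[
\E\big|S_t(r)\cap(S_t(r)+y)\big|\le V_t(2r)\big(q(y)+q(-y)\big).
\]
The ratio $V_t(2r)/V_t(r)$ is bounded by a constant depending only on $d$. So there is $y_0$ such that $D_t(y)\ge V_t(r)/2$ for all $t$ and all $\|y\|\ge y_0$. Together with \eqref{eq:cap}, this proves \eqref{eq:ND}. \qed

\end{document}
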